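# Spectrum occupies pseudospectrum for every bounded variance profile, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y_n=A_n+X_n$, where $A_n$ is diagonal and $X_n$ has independent centred entries of variance $O(1/n)$. Alt and Krüger showed that the $\varepsilon$-pseudospectrum of $Y_n$ shrinks to the support of the limiting spectral measure when the profiles are piecewise Hölder and the variances are block-primitive. We remove both hypotheses and need no limiting profile. We show that the distance between the two sets is $O((\log 1/\varepsilon)^{-1/2})$ uniformly over all profiles, and that this rate is optimal. We also obtain new convergence results for the eigenvalues, including for discrete entry laws.

## 1. Introduction

Write $s_{\min}(R)=\|R^{-1}\|^{-1}$, with value $0$ if $R$ is not invertible, and $\operatorname{spec}_\varepsilon R=\{z: s_{\min}(R-z)\le\varepsilon\}$. Open discs are denoted by $D(z,\delta)$, Hausdorff distance by $d_H$, and spectral radius by $\varrho$. "W.h.p." means with probability tending to one.

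### Previous results

Alt and Krüger [AK1, Theorem 2.4] consider $\mathbb E|x_{ij}|^2=s(i/n,j/n)/n$ and $a_i=a(i/n)$, with all moments of $\sqrt n\,x_{ij}$ bounded. They prove that $\operatorname{spec}_\varepsilon Y_n$ tends to the support of a Brown measure $\sigma$ as $n\to\infty$ and then $\varepsilon\to0$. They assume:

- **(A3)** On each block of a finite partition, $s$ is zero or bounded below. The pattern of nonzero blocks is primitive and contains the diagonal.
- **(A4)** The functions $s$ and $a$ are piecewise $1/2$-Hölder.

The deterministic input [AK2] also requires block-primitivity and regularity. Convergence of the eigenvalue distribution [AK1, Theorem 2.1] further assumes a least singular value bound (A2) and a Hölder exponent above $1/2$ for $a$ (A5).

For i.i.d. entries, Campbell, Cipolloni, Erdős and Ji [CCEJ] allow an optimal $n$-dependent $\varepsilon$. As explained in [AK1], their argument extends to profiles bounded below. For constant profiles, Hall and Ho [HH] prove that the spectrum equals the support of the Brown measure in many free models.

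For $A_n=0$, Cook, Hachem, Najim and Renfrew [CHNR] find deterministic equivalents of the eigenvalue distribution under an "admissibility" hypothesis on the profile. Hachem and Louvaris [HL] bound the spectral radius from above for general profiles. Recently, Han and Song [HS, Theorem 1.3] obtained deterministic equivalents for essentially arbitrary profiles, including sparse ones, and diagonal $A_n$. They require a Dini condition on the concentration function of the entries, which excludes atoms. Their theorem concerns weak convergence and does not locate the pseudospectrum.

### New results

A *profile* consists of a probability space $(\mathfrak X,\mu)$, a measurable $s:\mathfrak X^2\to[0,1]$, and a bounded measurable $a:\mathfrak X\to\mathbb C$. Any bounded $s$ reduces to this case by scaling. Let $\operatorname{ran}a$ be the essential range. After a change on a null set, $a$ takes its values there. Put
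$$\langle f\rangle=\int f\,d\mu,\qquad Sf(x)=\int s(x,y)f(y)\,\mu(dy),\qquad K_zf=S(|a-z|^{-2}f).$$
Let $S^*$ have the transposed kernel. With $K_z$ acting on $L^\infty$, define
$$\Sigma=\operatorname{ran}a\ \cup\ \{z\notin\operatorname{ran}a:\ \varrho(K_z)\ge1\}.$$
Let $T=a+\mathfrak c$, where $\mathfrak c$ is the $L^\infty$-valued circular element with covariance $S$ (see Section 2). Let $\sigma$ be the Brown measure of $T$.

**Theorem 1.** *For every profile,*
$$\operatorname{supp}\sigma=\operatorname{spec}T=\Sigma .$$
*There are absolute constants $C,C'$ such that, with $\Phi(\delta)=\exp(C(1+\delta^{-2}))$, the following hold.*

*(a) If $\operatorname{dist}(z,\operatorname{ran}a)\ge\delta$ and $\sigma(D(z,\delta))\le1/\Phi(\delta)$, then $z\notin\Sigma$ and $\|(T-z)^{-1}\|\le\Phi(\delta)/\delta$.*

*(b) For $0<\varepsilon<1$, $\ \operatorname{spec}_\varepsilon T\subset\Sigma+D\big(0,C'/\sqrt{\log(1/\varepsilon)}\big)$.*

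For matrices our standing assumption is the following.

**(M)** The entries of $X_n$ are independent and centred, $s_{ij}:=n\mathbb E|x_{ij}|^2\le1$, and $\sup_{n,i,j}\mathbb E|\sqrt n\,x_{ij}|^p<\infty$ for some $p>4$. The deterministic matrices $A_n=\operatorname{diag}(a_i)$ have bounded norms.

Let $T_n,\sigma_n,\Sigma_n$ belong to the profile $(s_{ij}),(a_i)$ on $\{1,\dots,n\}$ with the uniform measure. Thus $\Sigma_n$ is explicit in terms of $A_n$ and the matrix $S_n=(s_{ij}/n)$.

We say that the profiles *converge* to a profile $(s,a)$ on $[0,1]$ if their step functions converge to $s$ and $a$ in $L^1$ and $\max_i\operatorname{dist}(a_i,\operatorname{ran}a)\to0$.

**Theorem 2.** *Assume (M).*

*(a) For each fixed $0<\varepsilon<1$, w.h.p.*
$$\operatorname{supp}\sigma_n\subset\operatorname{spec}_\varepsilon Y_n\subset\operatorname{supp}\sigma_n+D\big(0,2C'/\sqrt{\log(1/\varepsilon)}\big).$$

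*(b) If the profiles converge, then $\sigma_n\to\sigma$ weakly, $d_H(\Sigma_n,\Sigma)\to0$, and (a) holds with $\sigma$ in place of $\sigma_n$.*

*(c) Suppose $s_{ij}=s(i/n,j/n)$ and $a_i=a(i/n)$. Suppose $[0,1]$ is partitioned into finitely many intervals $I_k$ of positive length, with $s$ and $a$ uniformly continuous on each $I_k\times I_l$ and $I_k$. Then $s_{\min}(Y_n-z)\to s_{\min}(T-z)$ locally uniformly in $z$, in probability.*

*If $p>6$, the inclusions hold almost surely for all large $n$, and the convergence in (c) is almost sure.*

The sets $\operatorname{Spec}^\infty_\varepsilon(s,a)$ of [AK1] are our $\operatorname{spec}_\varepsilon T$. Theorems 1 and 2(c) therefore give all of [AK1, Theorem 2.4] with (A3) deleted and (A4) weakened to piecewise continuity. By (b), the identification of the limiting pseudospectrum needs no continuity at all.

For the eigenvalues we use either of two conditions.

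- **(I)** $x_{ij}=\sqrt{s_{ij}/n}\,\xi_{ij}$, where the $\xi_{ij}$ are i.i.d. copies of a fixed centred variable with unit variance and finite $p$-th moment. Atoms are allowed and the profile is arbitrary.
- **(D)** For some fixed $c>0$, the indices split into sets of size at least $cn$, and $s_{ij}\ge c$ whenever $i,j$ lie in the same set.

Let $\hat\sigma_n$ be the empirical eigenvalue distribution of $Y_n$.

**Theorem 3.** *Assume (M).*

*(a) Under (I) or (D), for each $\delta>0$, w.h.p.*
$$\|(Y_n-z)^{-1}\|\le 4\Phi(\delta/2)/\delta\quad\text{for all $z$ with }\operatorname{dist}(z,\operatorname{spec}Y_n\cup\operatorname{spec}A_n)\ge\delta .$$

*(b) Assume (D), or assume (I) and that all $a_i$ lie in a fixed compact set of area zero (for example, $A_n$ is real). Then $\hat\sigma_n-\sigma_n\to0$ weakly in probability.*

*(c) Suppose that $\hat\sigma_n-\sigma_n\to0$ weakly in probability, and that for every $\delta>0$*
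$$\liminf_{n}\ \min_i\ n^{-1}\#\{j:|a_j-a_i|<\delta\}>0. \tag{R}$$
*Then $d_H(\operatorname{spec}Y_n,\Sigma_n)\to0$ in probability.*

Condition (R) holds whenever the profiles converge. Theorem 3 has the following consequences.

- Since (A3) implies (D), hypotheses (A2) and (A5) can be deleted from [AK1, Theorem 2.1].
- The deterministic equivalence in [CHNR] holds without admissibility. This includes Bernoulli entries, which [HS] does not cover.
- For $A_n=0$ and any profile under (I), the eigenvalues fill the whole disc of radius $\sqrt{\varrho(S_n)}$. In particular $\varrho(X_n)-\sqrt{\varrho(S_n)}\to0$ in probability, matching the upper bound of [HL].
- For the entry laws of [HS], their theorem supplies the first hypothesis of (c) with no area restriction.

Section 6 shows that the rate in Theorems 1 and 2 is optimal, and that the variance bound $O(1/n)$ cannot be relaxed. We do not treat the $n$-dependent scales of [CCEJ], and we do not know whether the area restriction in Theorem 3(b) is needed.

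**Method.** The resolvent of $T$ is controlled by a sum over weighted walks. If $\sigma$ has little mass near $z$, the Dyson equation on a circle around $z$ gives a family of positive supersolutions for the walk kernel. Their geometric mean is a supersolution with some slack, as in Kingman's convexity theorem [Ki]. Every short cycle receives a definite amount of slack, because a nonconstant polynomial without zeros in a disc cannot have constant modulus on its boundary. Lemma 7 turns this into a bound on the sum over walks, with no irreducibility assumption.

## 2. The operator and its Dyson equation

Put $s_1(x,y)=s(x,y)$ and $s_2(x,y)=s(y,x)$. On the Fock space $\bigoplus_{k\ge0}L^2(\mathfrak X\times(\{1,2\}\times\mathfrak X)^k)$, with counting measure on $\{1,2\}$, let $b\in L^\infty$ act by multiplication by $b(x_0)$. Define
$$(L_jf)(x_0,j_1,x_1,\dots,x_k)=1_{j_1=j}\sqrt{s_j(x_0,x_1)}\,f(x_1,j_2,\dots,x_k),$$
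with $L_jf=0$ in degree zero. Then $\|L_j\|\le1$ and
$$L_1^*bL_1=S^*b,\qquad L_2^*bL_2=Sb,\qquad L_2^*bL_1=0. \tag{1}$$
We take $\mathfrak c=L_1+L_2^*$.

We use the following standard facts; see [Sh], [MS, Chapters 9–11] and [AK2]. Compression to degree zero is a conditional expectation $E$ from the von Neumann algebra generated by $\mathfrak c$ and $L^\infty$ onto $L^\infty$. The state $\tau=\langle E\,\cdot\,\rangle$ is a faithful trace. We have $\operatorname{supp}\sigma\subset\operatorname{spec}T$, and as $\eta\downarrow0$,
$$U_\eta(z):=\tfrac12\tau\log(|T-z|^2+\eta^2)\ \downarrow\ U(z):=\int\log|z-\zeta|\,\sigma(d\zeta).$$

Put $u=\eta E[(|(T-z)^*|^2+\eta^2)^{-1}]$ and $v=\eta E[(|T-z|^2+\eta^2)^{-1}]$. For $\eta>0$ these functions are bounded away from zero, are at most $1/\eta$, and depend smoothly on $(z,\eta)$. They satisfy $\langle u\rangle=\langle v\rangle=\partial_\eta U_\eta$. With $d=a-z$, they solve the Dyson equation
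$$u=\beta/Z,\quad v=\alpha/Z,\qquad\text{where}\quad \alpha=\eta+Sv,\quad\beta=\eta+S^*u,\quad Z=\alpha\beta+|d|^2 .$$
We choose the versions for which these identities hold everywhere. Set
$$\theta=u\alpha=v\beta,\qquad\text{so that}\qquad 1-\theta=|d|^2/Z .$$

### Walks control the resolvent

For a nonnegative kernel $K$ let $\Gamma(K)=\sup_x\sum_{k\ge0}K^k1(x)$. If $\Gamma(K)\le F$, then $f=\sum_kK^k1$ satisfies $1\le f\le F$ and $Kf=f-1$. This has two consequences.

- **(G1)** $K^k1\le F(1-1/F)^k$.
- **(G2)** If $0\le K'\le K+R$ with $R\ge0$ and $R1\le1/(2F)$, then $\Gamma(K')\le2F$. Indeed, $1+K'(2f)\le2f$.

In particular, $\Gamma(K_z)<\infty$ if and only if $\varrho(K_z)<1$.

**Lemma 4.** *If $|d|\ge\delta$ and $\Gamma(K_z)\le F$, then $\|(T-z)^{-1}\|\le4\delta^{-1}F_1^3$, where $F_1=(1+\delta^{-2})F$.*

*Proof.* By (1),
$$T-z=(1+L_2^*d^{-1})\,d\,(1+d^{-1}L_1).$$
Put $K'f=S^*(|d|^{-2}f)$. Again by (1), $\|(L_2^*d^{-1})^k\|^2=\|K_z^k1\|_\infty$ and $\|(d^{-1}L_1)^k\|^2=\|K'^k1\|_\infty$. Reversing walks gives
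$$K'^{k+1}1\le\langle|d|^{-2}K'^k1\rangle=\langle|d|^{-2}K_z^k1\rangle,$$
so $\Gamma(K')\le F_1$. By (G1), the Neumann series of each outer factor converges and has norm at most $2F_1^{3/2}$. ∎

### A Wegner estimate for all profiles

**Lemma 5.** *Let $\Xi(z)=(2+\langle|a-z|^{-1}\rangle)^2$. For $0<\eta<1$,*
$$\eta\langle v\rangle\le\frac{\Xi(z)}{16\log^2(1/\eta)},\qquad 0\le U_\eta(z)-U(z)\le\frac{\Xi(z)}{16\log(1/\eta)} .$$

*Proof.* Put $\psi=\frac12\log(u/v)$ and $g=\sqrt{uv}=\sqrt{\alpha\beta}/Z\le1/(2|d|)$. For $h\in\mathbb R$ let
$$P=\langle u1_{\psi\le h}\rangle,\qquad Q=\langle v1_{\psi>h}\rangle .$$
Integrate the identity $\eta(v-u)=uSv-vS^*u$ over $\{\psi\le h\}$. On the right, pairs with both points in this set cancel. Since $0\le s\le1$, what remains is at most $PQ$. The left side equals $\eta\langle v\rangle-\eta Q-\eta P$. Hence $\eta\langle v\rangle\le(P+\eta)(Q+\eta)$, and
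$$2\sqrt{\eta\langle v\rangle}\le e^{-h}(P+\eta)+e^h(Q+\eta)=\langle ge^{-|\psi-h|}\rangle+2\eta\cosh h .$$
Integrating over $|h|\le\log(1/\eta)$ gives $4\log(1/\eta)\sqrt{\eta\langle v\rangle}\le2\langle g\rangle+2$. This is the first bound. The second follows by integrating $\partial_\eta U_\eta=\langle v\rangle$. ∎

### A convexity inequality

Write $\operatorname{av}$ for the average over the circle $|w|=\delta$. Put
$$J_\eta(z,\delta)=\operatorname{av}U_\eta(z+w)-U_\eta(z),$$
and define $J$ in the same way from $U$. Then
$$J(z,\delta)=\int\log^+\frac{\delta}{|z-\zeta|}\,\sigma(d\zeta),\qquad \int_{\mathbb C}\log^+\frac{\delta}{|z|}\,d^2z=\frac{\pi\delta^2}{2}. \tag{2}$$
If $\Xi(z)<\infty$, then $U(z)$ is finite, and $J_\eta\to J$ by monotone convergence.

A subscript $w$ denotes a quantity evaluated at $z+w$. Let
$$\omega_w=\frac{1-\theta_w}{1-\theta},\qquad \varphi(t)=t-1-\log t\ge0 .$$
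The next lemma is in the spirit of the entropy descriptions of the Brown potential used in [HS].

**Lemma 6.** *If $\log|d|$ and $\log|d-w|$ are integrable, then*
$$U_\eta(z+w)-U_\eta(z)\ge\Big\langle(1-\theta)\Big(\log\frac{|d-w|}{|d|}+\tfrac12\varphi(\omega_w)\Big)\Big\rangle. \tag{3}$$
*Consequently, if $\Xi(z)<\infty$,*
$$J_\eta(z,\delta)\ge\Big\langle(1-\theta)\Big(\log^+\frac{\delta}{|d|}+\tfrac12\operatorname{av}\varphi(\omega_w)\Big)\Big\rangle. \tag{4}$$

*Proof.* We first show that
$$2U_\eta=\langle\log Z\rangle-\langle uSv\rangle=\langle\log Z-\theta+\eta v\rangle. \tag{5}$$
We have $\partial_\eta\log Z=u(1+S\partial_\eta v)+v(1+S^*\partial_\eta u)$. So the middle expression has derivative $\langle u+v\rangle=2\partial_\eta U_\eta$. Both it and $2U_\eta$ equal $2\log\eta+o(1)$ as $\eta\to\infty$. This proves (5).

Let $g=\log(v_w/v)$. Since $\alpha_w=\eta+S(ve^g)$, Jensen's inequality gives $\log(\alpha_w/\alpha)\ge S(vg)/\alpha$. Hence
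$$\langle\theta\log(\alpha_w/\alpha)\rangle\ge\langle uS(vg)\rangle=\langle(\theta-\eta v)g\rangle .$$
Because $Z=\alpha/v$, it follows that $\langle\theta\log(Z_w/Z)\rangle\ge-\eta\langle vg\rangle\ge-\eta\langle v_w-v\rangle$. By (5),
$$2U_\eta(z+w)-2U_\eta(z)\ge\langle(1-\theta)\log(Z_w/Z)+\theta-\theta_w\rangle .$$
Substituting $Z_w/Z=|d-w|^2/(|d|^2\omega_w)$ and $\theta-\theta_w=(1-\theta)(\omega_w-1)$ gives (3). By Fubini's theorem, (3) applies to almost every $w$ on the circle. Averaging gives (4). ∎

## 3. A bound on weighted walks

**Lemma 7.** *Let $\nu$ be a finite measure and $K$ a kernel with $0\le K(x,dy)\le\nu(dy)$. Let $\ell\ge0$ be measurable, and suppose that $m:=e^\ell\nu$ has total mass at most $M$, where $M\ge1$. Suppose there are measurable functions $\kappa(x,y)\ge0$ and $r(x)>0$, with $\log r$ bounded, such that:*

*(a) $\int(1+\kappa(x,y))\,r(y)\,K(x,dy)\le r(x)$ for all $x$;*

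*(b) every closed sequence $x_1,\dots,x_k,x_{k+1}=x_1$ with $\lambda:=\sum_{j=1}^k\ell(x_j)\le9M$ satisfies $\max_j\kappa(x_j,x_{j+1})\ge e^{-\lambda}$.*

*Then $\Gamma(K)\le e^{C_1M}$ for an absolute constant $C_1$.*

*Proof.* **Step 1: walks with little slack have small weight.** Fix a measurable set $W$ and put $\Lambda=1+8m(W)\le9M$. Call $(x,y)\in W^2$ *cheap* if $\kappa(x,y)<e^{-\Lambda}$. Let $K_0$ be the restriction of $K$ to cheap pairs. We claim that
$$K_0^k1\le4^{-k}e^\Lambda\qquad(k\ge0). \tag{6}$$

A *cheap walk* is a sequence in $W$ whose consecutive pairs are cheap. A *piece* is a cheap walk $(y_1,\dots,y_j)$, possibly empty, with $\sum_i\ell(y_i)\le\Lambda$.

Take any tuple in $W^j$ with $\sum_i\ell(y_i)\le\Lambda$, and draw an arc $i\to i'$ when $(y_i,y_{i'})$ is cheap. By (b), this digraph is acyclic, so it has at most one Hamiltonian path. Thus at most one of the $j!$ permutations turns the tuple into a piece. Hence the pieces have total weight at most $e^{4m(W)}$ under the measures $(4m)^{\otimes j}$, $j\ge0$. The same holds with $\nu\le m$ in place of $m$.

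Cut a cheap walk greedily into *blocks* followed by one final piece. A block is a piece together with one more vertex that brings the sum of $\ell$ above $\Lambda$. Since $\nu=e^{-\ell}m$, the total $4\nu$-weight of the blocks is at most
$$e^{-\Lambda}\cdot4m(W)\,e^{4m(W)}\le e^{-1}<\tfrac12 .$$
Summing over the number of blocks gives $\sum_k4^kK_0^k1\le2e^{4m(W)}\le e^\Lambda$. This proves (6).

**Step 2: a killed Markov chain.** Put $h=\log r$ and $P(x,dy)=e^{h(y)-h(x)}K(x,dy)$. By (a), $P$ defines a Markov chain that is killed at $x$ with probability at least $\int\kappa(x,y)P(x,dy)$. For $t\in\mathbb Z$ put $b(t)=\int_{h\le t}e^{h-t}\,d\nu$. Then
$$P(x,\{h\le t\})\le b(t)\,e^{t-h(x)},\qquad\sum_tb(t)\le2M. \tag{7}$$
Call $t$ a *cut* if $b(t)\le1/2$. At most $4M$ integers are not cuts.

Fix consecutive cuts $t'<t$. Put $\Delta=t-t'$ and apply Step 1 to $W=\{t'<h\le t\}$. An *escape* is a step from a point of $\{h\le t\}$ at which the chain is killed or lands in $\{h>t\}$. Let $N=\lceil2(\Lambda+\Delta)\rceil$. We claim that, from any $x\in W$, the probability $p_x$ of an escape within $N$ steps satisfies
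$$p_x\ge2^{-N-2}e^{-\Lambda}. \tag{8}$$

From a point of $W$, the chain moves into $\{h\le t'\}$ with probability at most $1/2$, by (7). The probability of a non-cheap step inside $W$ is at most $e^\Lambda$ times the killing probability. Let $q_k$ be the probability that the first $k$ steps are cheap. Let $e_k$ be the probability that they are cheap and the next step is an escape. Then
$$q_{k+1}\ge q_k/2-(1+e^\Lambda)e_k,\qquad\text{so}\qquad q_N\ge2^{-N}-2e^\Lambda p_x .$$
On the other hand, (6) gives $q_N\le e^{\Delta+\Lambda}4^{-N}\le2^{-N-1}$. This proves (8).

**Step 3: summing over levels.** Start the chain at any $x_0$, and let $\Theta=\sum_kP^k(x_0,\cdot)$. Put
$$H(t)=\sum_kK^k(x_0,\{h>t\})=\int_{h>t}e^{h(x_0)-h}\,d\Theta .$$
The number of escapes is at most $1_{h(x_0)\le t}$ plus the number of steps from $\{h>t\}$ into $\{h\le t\}$. By (7), its expectation is at most
$$1_{h(x_0)\le t}+b(t)\,e^{t-h(x_0)}H(t).$$
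Each escape occurs within $N$ steps of at most $N$ earlier times. By (8) and the Markov property, $\Theta(W)$ is therefore at most $N2^{N+2}e^\Lambda$ times this expectation. Since $H(t')\le H(t)+e^{h(x_0)-t'}\Theta(W)$, we get
$$H(t')\le(1+Q_tb(t))\,H(t)+Q_t\,e^{h(x_0)-t}1_{h(x_0)\le t},$$
where $Q_t=N2^{N+2}e^{\Lambda+\Delta}$ and $\log Q_t=O(\Delta+m(W))$.

As $h$ is bounded, $H(t)=0$ for large $t$, and $H(t)=\sum_kK^k1(x_0)$ for very negative $t$. Iterating downwards through the cuts gives
$$\sum_kK^k1(x_0)\le2\,\big(\sup_tQ_t\big)\prod_t(1+Q_tb(t)).$$
If $\Delta=1$ and $m(W)\le1$, then $\log(1+Q_tb(t))=O(b(t))$. Otherwise it is $O(\Delta-1+m(W))$. The sums of $b(t)$, $\Delta-1$ and $m(W)$ over all cuts are at most $2M$, $4M$ and $M$. So both the product and the supremum are $e^{O(M)}$. ∎

## 4. Proof of Theorem 1

**Lemma 8.** *(i) If $g$ is real and $\operatorname{av}\varphi(e^g)\le\gamma\le1$, then $\operatorname{av}|g|\le5\sqrt\gamma$.*

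*(ii) If $q(w)=\prod_{j=1}^k(1-w/d_j)$ with $k\ge1$ and $|d_j|>\delta$, then*
$$I:=\operatorname{av}\big|\log|q|^2\big|\ge2^{-k-1}\prod_j(\delta/|d_j|).$$

*Proof.* (i) We have $e^g-1-g\ge\frac13\min(g^2,|g|)$. Hence $|g|\le\sqrt{3\varphi(e^g)}+3\varphi(e^g)$, and we average.

(ii) We may assume $I\le1$. Write $\log q(\delta\zeta)=\sum_{j\ge1}g_j\zeta^j$. The $g_j$ are Fourier coefficients of $\log|q|^2$ on the circle, so $|g_j|\le I$. The Taylor coefficients of $q(\delta\zeta)$ are therefore dominated by those of $\exp(I\zeta/(1-\zeta))$. Taking the term of degree $k$ at $\zeta=1/2$ gives $2^{-k}\prod_j(\delta/|d_j|)\le e^I-1\le2I$. ∎

**Proposition 9.** *There is an absolute constant $C_2$ with the following property. Put $M=2000(1+\delta^{-2})$. If $|a-z|\ge2\delta$ and $J(z,\delta)<e^{-C_2M}$, then $\Gamma(K_z)\le4F$, where $F=1+Me^{C_1M}$.*

*Proof.* Put $\epsilon=e^{-C_2M}$ and $t=5\epsilon^{1/4}$. Choose $C_2$ so large that, for all $\delta$,
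$$2t\le e^{-9M/2},\qquad\delta^{-2}(t+2\sqrt\epsilon)\le1/(2F). \tag{9}$$
Take any $\eta$ so small that $J_\eta(z,\delta)<\epsilon$. Let $G=\{x:\operatorname{av}\varphi(\omega_w(x))\le\sqrt\epsilon\}$. By (4) and Lemma 8(i),
$$\langle(1-\theta)1_{G^c}\rangle\le2\sqrt\epsilon,\qquad\operatorname{av}|\log\omega_w|\le t\ \text{ on }G. \tag{10}$$

Let $\omega_*=\exp\operatorname{av}\log\omega_w$. We apply Lemma 7 on $G$, with
$$\nu=1_G\,\omega_*(1-\theta)|d|^{-2}\mu,\qquad K(x,dy)=s(x,y)\nu(dy),$$
$$\ell=\log(625|d|^2/\delta^2),\qquad r=\exp\operatorname{av}\log\alpha_w .$$
The mass of $e^\ell\nu$ is at most $625e^t\delta^{-2}\le M$, and $\eta\le r\le\eta+1/\eta$.

*Hypothesis (a).* The Dyson equation gives
$$\alpha_w=\eta+S\big((1-\theta_w)|d-w|^{-2}\alpha_w\big). \tag{11}$$
Define
$$g_w(x,y)=\log\frac{\alpha_w(y)}{r(y)}-\log\frac{\alpha_w(x)}{r(x)}+\log\frac{\omega_w(y)}{\omega_*(y)}-\log\Big|1-\frac{w}{d(y)}\Big|^2 .$$
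Dropping $\eta$ and the contribution of $G^c$ from (11) gives $\int e^{g_w(x,y)}r(y)K(x,dy)\le r(x)$. Since $|d|>\delta$, we have $\operatorname{av}g_w=0$. So (a) holds with
$$\kappa=\operatorname{av}e^{g_w}-1=\operatorname{av}\varphi(e^{g_w})\ge0 .$$

*Hypothesis (b).* Suppose that a closed sequence in $G$ has $\lambda\le9M$ and $\kappa<e^{-\lambda}$ on every edge. With $q(w)=\prod_{j=1}^k(1-w/d(x_j))$, telescoping gives
$$\log|q(w)|^2=\sum_j\log\frac{\omega_w(x_j)}{\omega_*(x_j)}-\sum_jg_w(x_j,x_{j+1}).$$
By (9), (10) and Lemma 8(i),
$$\operatorname{av}\big|\log|q|^2\big|\le k(2t+5e^{-\lambda/2})\le6ke^{-\lambda/2}=6k\,25^{-k}\prod_j\frac{\delta}{|d(x_j)|}.$$
Lemma 8(ii) then gives $25^k\le12k\,2^k\le24^k$, which is false. So (b) holds.

Lemma 7 bounds $\sum_kK^k1$ by $e^{C_1M}$ on $G$. Allowing the first point to lie anywhere in $\mathfrak X$, we get $\Gamma(K)\le F$.

Now let $\hat Kf=S((1-\theta)|d|^{-2}f)$. By (10), $\hat K\le K+R$ with $R1\le\delta^{-2}(t+2\sqrt\epsilon)$. So (9) and (G2) give $\Gamma(\hat K)\le2F$.

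Equation (11) at $w=0$ reads $\alpha=\eta+\hat K\alpha$. As $\alpha$ is bounded, (G1) gives $\alpha=\eta\sum_k\hat K^k1\le2F\eta$. Since $v\le\alpha/\delta^2$,
$$\langle\theta\rangle=\langle\alpha u\rangle\le2F\eta\langle v\rangle\le(2F\eta/\delta)^2 .$$
For small $\eta$ we thus have $(K_z-\hat K)1\le\delta^{-2}\langle\theta\rangle\le1/(4F)$. By (G2), $\Gamma(K_z)\le4F$. ∎

**Lemma 10.** *Let $z_0\in\operatorname{ran}a$ and $0<\delta\le1$. Suppose that $B=\{|a-z_0|<\delta\}$ has $\mu(B)\ge p_0>0$. Then $\sigma(D(z_0,5\delta))\ge c$, where $c>0$ depends only on $p_0$, $\delta$ and a bound for $\|a\|_\infty$.*

*Proof.* The average of $\langle|a-z|^{-1}\rangle$ over $z\in D(z_0,\delta)$ is at most $2/\delta$. So $\langle|d|^{-1}\rangle\le4/\delta$ on at least half of this disc. For such $z$ and $\eta\le1$, (5) and Jensen's inequality give
$$\Big\langle\log\frac1{1-\theta}\Big\rangle=\langle\log Z\rangle+2\langle\log|d|^{-1}\rangle\le2U_\eta(z)+1+2\log(4/\delta)\le C_3,$$
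where $C_3$ depends only on $\delta$ and the bound for $\|a\|_\infty$.

Jensen's inequality on $B$ now gives $\langle(1-\theta)1_B\rangle\ge p_0e^{-C_3/p_0}$. Since $|d|<2\delta$ on $B$, letting $\eta\to0$ in (4) yields
$$J(z,4\delta)\ge(\log2)\,p_0e^{-C_3/p_0}.$$
By (2), the integral of $J(z,4\delta)$ over $D(z_0,\delta)$ is at most $8\pi\delta^2\sigma(D(z_0,5\delta))$. The lemma follows. ∎

*Proof of Theorem 1.* Assume the hypotheses of (a) and put $\delta'=\delta/3$. By (3), applied in both directions, $U$ is $1/\delta'$-Lipschitz on $D(z,2\delta')$. So $J(\cdot,\delta')$ is $2/\delta'$-Lipschitz on $D(z,\delta')$. For $0<t\le1$, averaging over $D(z,t\delta')$ and using (2) gives
$$J(z,\delta')\le2t+\frac{\sigma(D(z,\delta))}{2t^2}.$$
With $t=\Phi(\delta)^{-1/3}$ this is at most $3\Phi(\delta)^{-1/3}$. If $C$ is large, Proposition 9 applies with $\delta'$ in place of $\delta$. Hence $\varrho(K_z)<1$, and Lemma 4 gives the resolvent bound. This proves (a).

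We know that $\operatorname{supp}\sigma\subset\operatorname{spec}T$, and Lemma 4 gives $\operatorname{spec}T\subset\Sigma$. By Lemma 10, $\operatorname{ran}a\subset\operatorname{supp}\sigma$. So (a) applies to every $z\notin\operatorname{supp}\sigma$ with $\delta=\operatorname{dist}(z,\operatorname{supp}\sigma)$, and gives $z\notin\Sigma$. The three sets therefore coincide.

For (b), let $z\in\operatorname{spec}_\varepsilon T$ and $\delta=\operatorname{dist}(z,\Sigma)>0$. Then $1/\varepsilon\le\Phi(\delta)/\delta$. If $\delta<1$, this gives $\log(1/\varepsilon)\le(2C+1)\delta^{-2}$. If $\delta\ge1$, it gives $\delta\le e^{2C}\varepsilon\le e^{2C}/\sqrt{\log(1/\varepsilon)}$. ∎

## 5. Random matrices

### Comparison with the free model

Let $H=H_0+\sum_iZ_i$ be a self-adjoint $N\times N$ matrix, with $H_0$ deterministic and the $Z_i$ independent, centred and self-adjoint. Assume that $\|Z_i\|\le R$, that $\|\mathbb E(H-H_0)^2\|\le1$, and that the covariance matrix of the entries has norm at most $v_0^2$. Let $G$ and $H_{\rm free}$ be the Gaussian and semicircular models with the same mean and covariance. We use two known results.

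By [BH, Theorem 2.6] and [BCSH, Theorem 2.2], with probability at least $1-(N+1)e^{-t}$,
$$d_H(\operatorname{spec}H,\operatorname{spec}H_{\rm free})=O\big(v_0^{1/2}(\log N)^{3/4}+v_0t^{1/2}+R^{1/3}t^{2/3}+Rt\big). \tag{12}$$
By [BBH, Theorem 2.8], with normalised traces,
$$\big|\mathbb E\operatorname{tr}(G-i\eta)^{-1}-(\operatorname{tr}\otimes\tau)(H_{\rm free}-i\eta)^{-1}\big|=O(v_0^2\eta^{-5}). \tag{13}$$

Let $U_{n,\eta},U_n,\Xi_n$ belong to $T_n$, and put $V_\eta(z)=\frac1{2n}\log\det(|Y_n-z|^2+\eta^2)$.

**Lemma 11.** *Under (M) there is $c>0$ such that, for every bounded disc $D$:*

*(i) W.h.p. $\|X_n\|\le3$ and $\sup_{z\in D}|s_{\min}(Y_n-z)-s_{\min}(T_n-z)|\le n^{-c}$. If $p>6$, the exceptional probabilities are summable.*

*(ii) Uniformly in $z\in D$ and $\eta\in[n^{-c},1]$, $\ \mathbb P(|V_\eta(z)-U_{n,\eta}(z)|>n^{-c})\to0$.*

*Proof.* Choose $0<\gamma\le1/4$ with $p(1/2-\gamma)>2$, and with $p(1/2-\gamma)>3$ if $p>6$. We take $c=\gamma/10$.

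Form $\tilde X$ by centring the entries $x_{ij}1_{|x_{ij}|\le n^{-\gamma}}$ and multiplying the diagonal ones by independent uniform phases. With probability $1-O(n^{2-p(1/2-\gamma)})$, no entry is truncated. Truncation changes each mean and each variance by $O(n^{-2})$. So on this event $\|X_n-\tilde X\|=O(n^{-\gamma})$. The operator of the new profile satisfies
$$\|T_n-\tilde T_n\|\le2\max_{i,j}\big|\sqrt{s_{ij}}-\sqrt{\tilde s_{ij}}\big|=O(n^{-1/2}).$$
In operator norm, $s_{\min}$ is $1$-Lipschitz, and $V_\eta$ and $U_\eta$ are $1/(2\eta)$-Lipschitz. It therefore suffices to treat $\tilde X$ and $\tilde T_n$.

Let $H$ be the Hermitisation $\begin{pmatrix}0&B\\B^*&0\end{pmatrix}$ of $B=A_n+\tilde X-z$. Here $R=2n^{-\gamma}$ and $v_0^2=2/n$. Since $\mathbb E\tilde x_{ii}^2=0$, the covariance map of $H$ sends a $2\times2$ array $(r_{kl})$ of diagonal matrices to $\operatorname{diag}(\tilde Sr_{22},\tilde S^*r_{11})$.

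The matrix Dyson equation has a unique solution with positive imaginary part [HRS]. So $H_{\rm free}$ has the same spectral distribution as the Hermitisation of $\tilde T_n-z$. The traces are faithful, so the spectra agree too. Applying (12) with $t=\log^2n$ on a $1/n$-net of $D$ gives the comparison in (i). Applying it with $A_n=0$ and $z=0$ gives the norm bound.

For (ii), replace the entries by Gaussians one at a time and expand the resolvent to third order. Each summand has rank at most two, so
$$|\mathbb E\operatorname{tr}(H-i\eta)^{-1}-\mathbb E\operatorname{tr}(G-i\eta)^{-1}|=O(n^{-\gamma}\eta^{-4}).$$
Combine this with (13) and integrate from $\eta$ to $\infty$. This gives $|\mathbb EV_\eta-U_{n,\eta}|=O(n^{-\gamma}\eta^{-4})$.

By the rank-one determinant formula, changing one row of $\tilde X$ changes $V_\eta$ by $O(n^{-1}\log n)$. The bounded differences inequality gives $|V_\eta-\mathbb EV_\eta|\le n^{-1/4}$ w.h.p., uniformly. ∎

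We will use two elementary facts on bounded discs. First, $\langle|a-z|^{-1}\rangle$ is bounded in $L^1(d^2z)$ uniformly over all profiles. Second, the logarithmic potentials of probability measures supported in a fixed disc are uniformly bounded in $L^2$. For differences of such potentials, convergence to zero in measure therefore implies convergence in $L^1$.

### Proof of Theorem 2

(a) On the event $\|X_n\|\le3$, all the sets concerned lie in a fixed disc. By Lemma 11(i), w.h.p.
$$\operatorname{spec}T_n\subset\operatorname{spec}_\varepsilon Y_n\subset\operatorname{spec}_{\sqrt\varepsilon}T_n .$$
Theorem 1 gives the claim, even with $\sqrt2\,C'$ in place of $2C'$.

(b) By (1), passing to step functions on $[0,1]$ does not change the $*$-moments of $T_n$. All the operators then act on one Fock space. By bounded convergence, $T_n\to T$ and $T_n^*\to T^*$ strongly. So the distribution of $|T_n-z|$ converges to that of $|T-z|$, and
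$$U_{n,\eta}(z)\to U_\eta(z),\qquad\limsup_ns_{\min}(T_n-z)\le s_{\min}(T-z). \tag{14}$$
The second statement is locally uniform in $z$, because all these functions are $1$-Lipschitz.

By Lemma 5 and the two facts above, $U_n\to U$ in $L^1_{\rm loc}$. Hence $\sigma_n\to\sigma$. In particular, every point of $\Sigma$ is a limit of points of $\Sigma_n$.

Conversely, suppose that $z_n\in\Sigma_n$ and $z_n\to z\notin\Sigma$ along a subsequence. Put $\delta=\operatorname{dist}(z,\Sigma)/2$. Eventually $\min_i|a_i-z_n|\ge\delta$, and $\sigma_n(D(z_n,\delta))\to0$. This contradicts Theorem 1(a). The sets are uniformly bounded, so $d_H(\Sigma_n,\Sigma)\to0$.

The outer inclusion now follows from the proof of (a). The inner one follows from (14) and Lemma 11(i).

(c) Let $\phi_n$ be the increasing piecewise affine bijection of $[0,1]$ that maps $\bigcup_{i/n\in I_k}((i-1)/n,i/n]$ onto $I_k$, up to endpoints, for each $k$. Then $\phi_n(x)=x+O(1/n)$ and $\phi_n'=1+O(1/n)$.

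Changing variables by $\phi_n$ in every coordinate defines a unitary $W_n$ on the Fock space. Conjugation by $W_n$ replaces $a$ by $a\circ\phi_n$, and the kernel of $L_j$ by $\big(\phi_n'(x_0)\,s_j(\phi_n(x_0),\phi_n(x_1))\big)^{1/2}$. These differ from the data of $T_n$ by $o(1)$ in $L^\infty$. Hence $\|W_nTW_n^*-T_n\|\to0$, and Lemma 11(i) gives (c).

The almost sure statements follow from the Borel–Cantelli lemma. ∎

### Proof of Theorem 3

**Lemma 12.** *Let $\Omega_n$ be deterministic measurable subsets of a fixed disc. Suppose that, for some constant $B$,*
$$\sup_{z\in\Omega_n}\mathbb P\big(s_{\min}(Y_n-z)\le n^{-B}\big)\to0. \tag{15}$$
*Then $\|V_0-U_n\|_{L^1(\Omega_n)}\to0$ in probability.*

*Proof.* Take $\eta=n^{-c}$, with $c$ from Lemma 11. For $x\ge0$,
$$\log(1+x)\le(1+\log(1+x))\frac{x}{1+x}\le(1+\log(1+x))\log\frac{1+4x}{1+x}.$$
Apply this with $x=\eta^2/\lambda^2$ to each singular value $\lambda$ of $Y_n-z$. When $s_{\min}(Y_n-z)\ge n^{-B}$, we get
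$$0\le V_\eta-V_0\le O(\log n)\,(V_{2\eta}-V_\eta).$$
By Lemma 5, $U_{n,2\eta}-U_{n,\eta}=O(\Xi_n/\log^2n)$ and $U_{n,\eta}-U_n=O(\Xi_n/\log n)$. Lemma 11(ii) therefore gives
$$|V_0(z)-U_n(z)|=O(\Xi_n(z)/\log n)$$
with probability tending to one uniformly in $z\in\Omega_n$. The set where $\Xi_n>\sqrt{\log n}$ has area $o(1)$. Fubini's theorem and the $L^2$ bound on the event $\|X_n\|\le3$ finish the proof. ∎

We verify (15) from known least singular value bounds.

*Under (I),* the main theorem of Cook [Co] applies to an arbitrary profile and any diagonal shift whose entries have moduli in a fixed compact subset of $(0,\infty)$. It gives a polynomial lower bound on $s_{\min}$, with polynomially small exceptional probability, uniformly in the profile and the shift. So (15) holds when $\Omega_n$ stays a fixed positive distance from $\operatorname{spec}A_n$.

*Under (D),* we use the following consequence of [BC, Lemma A.1]. Let a square matrix have independent centred entries with variances bounded below and bounded $p$-th moments. After adding any deterministic matrix of polynomially bounded norm, its inverse has polynomially bounded norm w.h.p., uniformly in the added matrix.

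Add the boundedly many index sets in (D) one at a time. At each stage, the Schur complement is the new diagonal block of $X_n$ plus a matrix independent of that block. By induction this matrix has polynomially bounded norm w.h.p. The block inversion formula then gives (15) on every bounded disc.

(a) Put $R=\sup_n\|A_n\|+3+2\delta$ and
$$\Omega_n=\{|z|<R:\operatorname{dist}(z,\operatorname{spec}A_n)\ge\delta/4\}.$$
For $|z|\ge R-\delta$, the bound follows from $\|X_n\|\le3$. Fix a smooth $f\ge0$ that equals $1$ on $D(0,\delta/2)$ and is supported in $D(0,3\delta/4)$. For all the remaining $z$ in the statement,
$$\sigma_n(D(z,\delta/2))\le\int f(\cdot-z)\,d(\sigma_n-\hat\sigma_n)\le\|\nabla^2f\|_\infty\|V_0-U_n\|_{L^1(\Omega_n)}.$$
By Lemma 12, the right side is at most $1/\Phi(\delta/2)$ w.h.p. Now apply Theorem 1(a) and Lemma 11(i).

(b) Under (D), Lemma 12 gives $V_0-U_n\to0$ in $L^1$ on every disc, in probability. Under (I), it gives this outside any neighbourhood of the compact null set. That neighbourhood can have arbitrarily small area, so the $L^2$ bound gives convergence on the whole disc. Taking Laplacians proves (b), since both measures are supported in a fixed disc w.h.p.

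(c) Theorem 2(a), with $\varepsilon$ arbitrarily small, shows that w.h.p. $\operatorname{spec}Y_n$ lies within any fixed distance of $\Sigma_n$.

Conversely, fix $\delta\le1$ and let $z\in\Sigma_n$. If $\operatorname{dist}(z,\operatorname{spec}A_n)\ge\delta$, then $\sigma_n(D(z,\delta))>1/\Phi(\delta)$ by Theorem 1(a). Otherwise, (R) and Lemma 10 bound $\sigma_n(D(z,6\delta))$ from below. So there is $c>0$ such that $\sigma_n(D(z,6\delta))\ge c$ for all large $n$ and all $z\in\Sigma_n$.

The convergence $\hat\sigma_n-\sigma_n\to0$ is uniform over bounded translates of a fixed continuous bump function. Hence w.h.p. every disc $D(z,7\delta)$ with $z\in\Sigma_n$ contains at least $cn/2$ eigenvalues. ∎

## 6. Optimality

**The rate.** Take $a=0$ and $s(x,y)=1_{x<y}$ on $[0,1]$. Then $\Sigma=\{0\}$, and $T$ is the quasinilpotent operator of Dykema and Haagerup [DH]. The following computation is known; compare [AH].

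Let $\mathbf 1$ be the constant function in degree zero. The vectors $T^k\mathbf 1=L_1^k\mathbf 1$ are orthogonal, with squared norms $1/(k+1)!$. Hence
$$\|(T-z)^{-1}\|^2\ge\sum_{k\ge0}\frac{|z|^{-2k-2}}{(k+1)!}=e^{1/|z|^2}-1 .$$
So $\operatorname{spec}_\varepsilon T$ contains the disc of radius $(\log(1+\varepsilon^{-2}))^{-1/2}$ about $0$.

Let $X_n$ be strictly upper triangular, with Gaussian entries of variance $1/n$. By (14) and Lemma 11(i), $\operatorname{spec}_{2\varepsilon}X_n$ contains the same disc w.h.p., while $\operatorname{spec}X_n=\Sigma_n=\{0\}$. Thus the exponent $\delta^{-2}$ in the resolvent bound and the rate $(\log1/\varepsilon)^{-1/2}$ are optimal up to constants.

**The variance bound.** Let $k_n\to\infty$ arbitrarily slowly, and put $m_n=\lfloor n/k_n\rfloor$. Use $k_n$ blocks of size $m_n$. Let $X_n$ have independent Gaussian entries of variance $1/m_n$ on the first block superdiagonal, and zeros elsewhere. The variances are $O(k_n/n)$. Both $X_n$ and $S_n$ are nilpotent, so $\operatorname{spec}X_n=\Sigma_n=\{0\}$.

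Let $e$ be a unit vector in the last block. The vectors $X_n^je$ are orthogonal, and $\|X_n^je\|\to1$ in probability for each fixed $j$. Hence $\|(X_n-z)^{-1}\|\ge(1-o(1))|z|^{-j-1}$ for every $j$. Every $z$ with $|z|<1$ therefore lies in $\operatorname{spec}_\varepsilon X_n$ w.h.p., for every $\varepsilon>0$. So Theorem 2 fails if the bound $O(1/n)$ is relaxed by any diverging factor.
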